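\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Rrr}{\mathbb R}
\newcommand{\rot}{\operatorname{rot}}

\title[Counterexamples to the Refined Slippery Conjecture]{Extremal rotation numbers: counterexamples to the Refined Slippery Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a positive word in $a$ and $b$, and let $R(w;r,s)$ be the largest rotation number of $w$ when $a$ and $b$ are lifted circle homeomorphisms with rotation numbers $r$ and $s$. This number exceeds the value given by rigid rotations by at most $m$, the number of blocks of $a$'s in $w$. The Refined Slippery Conjecture of Calegari and Walker states that the excess is at most $m/q$ when $R(w;r,s)$ has denominator $q$. In this article, we show that the conjecture is false. We compute $R$ exactly on an infinite family of words, and find that for every $q\geq 2$ the ratio of the excess to $m$ takes a dense set of values in $[0,1]$. By the same method, we prove that comparing $R(w;r,s)$ with a given integer is NP-complete.
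\end{abstract}

\maketitle

\section{Introduction}

The coarse dynamics of a circle homeomorphism is recorded by its rotation number. For two homeomorphisms that do not commute, the rotation number of the product need not be the sum of the rotation numbers. The size of the discrepancy matters in topology, where it decides, for example, which Seifert fibered spaces carry a foliation transverse to the fibers. A common experience is that nonlinearity locks a rotation number onto a fraction with small denominator. One therefore expects an extremal action whose rotation number has large denominator to be nearly linear. The subject of this paper is a precise form of that expectation.

Let $H$ be the group of increasing homeomorphisms of $\Rrr$ that commute with $x\mapsto x+1$, and let $\rot(f)=\lim_n f^n(0)/n$ for $f\in H$. A word in $a$ and $b$ is \emph{positive} if it contains no inverse letters. We assume that both letters occur, and that words act from right to left. Up to a cyclic permutation, which does not change rotation numbers, a positive word has the form
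\begin{equation}\label{eq:word}
w=b^{\beta_m}a^{\alpha_m}\cdots b^{\beta_1}a^{\alpha_1},\qquad \alpha_i,\beta_i\geq 1 .
\end{equation}
We write $m=m(w)$, and $|w|$ for the number of letters of $w$.

\begin{definition}
For $w$ as in \eqref{eq:word} and $r,s\in\Rrr$, let
\[
R(w;r,s)=\sup\{\rot(w(a,b)):\ a,b\in H,\ \rot(a)=r,\ \rot(b)=s\}.
\]
The \emph{displacement} and the \emph{excess} of $w$ are
\[
\delta(w;r,s)=r\sum_i\alpha_i+s\sum_i\beta_i,\qquad E(w;r,s)=R(w;r,s)-\delta(w;r,s).
\]
\end{definition}

The displacement is the rotation number of $w$ when $a$ and $b$ are translations, so $E\geq 0$. It is also known that $E\leq m$ \cite[\S 2.2]{CW}. For $w=ab$ and $0\leq r,s<1$, a formula conjectured by Jankins and Neumann \cite{JN} and proved by Naimi \cite{Naimi} reads
\[
R(ab;r,s)=\sup\Big\{\frac{p_1+p_2+1}{n}:\ \frac{p_1}{n}\leq r,\ \frac{p_2}{n}\leq s\Big\},
\]
where $p_1,p_2$ and $n\geq1$ are integers. It follows that $E(ab;r,s)\leq 1/q$ whenever $R(ab;r,s)$ has denominator $q$. Supported by computer experiments, Calegari and Walker proposed the following extension to all positive words \cite[\S 3]{CW}.

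\begin{conjecture}[Refined Slippery Conjecture]\label{conj}
Let $w$ be as in \eqref{eq:word}. If $R(w;r,s)=p/q$ in lowest terms, then $E(w;r,s)\leq m/q$.
\end{conjecture}

The systematic study of $R$ began in \cite{CW}. It is shown there that, for positive $w$ and rational $r,s$, the number $R(w;r,s)$ is rational, is locally constant from the right, and can be found by an exhaustive search over the ways to interlace two periodic orbits. Mann \cite{Mann} used this algorithm to study representations of surface groups. Gordenko \cite{Gordenko} and Chowdhury \cite{Chowdhury} found self-similarities in the graph of $R$, and Massoni and Zung \cite{MZ} studied analogous sets in $3$-manifold topology. Chowdhury points out that no general formula is known, and that computing $R$ takes time exponential in the denominators of $r$ and $s$. We know of no earlier counterexample to Conjecture \ref{conj}, and of no earlier hardness result for $R$.

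In this paper, we disprove Conjecture \ref{conj}. For instance,
\[
w=(ba)^{10}\,ba^4\,b^3a^4\quad\text{has}\quad m=12,\quad R(w;\tfrac15,\tfrac15)=\frac{25}{2},\quad E(w;\tfrac15,\tfrac15)=\frac{61}{10}>\frac m2 .
\]
More generally, no factor smaller than $1$ can take the place of $1/q$, for any $q\geq2$. We also show that the exponential cost of computing $R$ is unavoidable under a standard hypothesis. Conjecture \ref{conj} was put forward as a quantitative form of the Slippery Conjecture of \cite{CW}, which concerns limits of $R$ for one fixed word. Our words grow with $q$, and they do not contradict that weaker statement.

Our approach resembles, and takes some terminology from, the work of Chuangpishit, Ghandehari and Janssen \cite{CGJ} on uniform linear embeddings of graphons. They encode a monotone structure by upper and lower boundary functions, and form compositions of these functions and their inverses. They then compare the resulting constrained points with the displacement that a model by translations would predict. We describe the interlacing of two periodic orbits in similar terms, although we use no theorem of \cite{CGJ}. On the integers, the inverse of a boundary is replaced by an adjoint, in the standard sense of residuation theory \cite{BJ}. The new point is that the adjoint of a positive word is again given by a positive word. This allows one positive word to count the fixed points of another.

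\section{Notation and main results}\label{sec:main}

Fix an integer $D\geq 2$. If $a$ and $b$ both have periodic orbits of period $D$, the way in which these orbits interlace is a periodic staircase in $\Z^2$. We describe the staircase by two functions.

\begin{definition}\label{def:boundary}
A \emph{boundary} of period $D$ is a nondecreasing function $h:\Z\to\Z$ with $h(u+D)=h(u)+D$. Its \emph{dual boundary} is $g(v)=\min\{u:\ h(u)>v\}$.
\end{definition}

The function $g$ is also nondecreasing, and $g(v+D)=g(v)+D$. We will constantly use the two equivalences
\begin{equation}\label{eq:dual}
g(v)\leq u\iff v<h(u),\qquad\qquad h(u)\leq v\iff u<g(v).
\end{equation}
For a nondecreasing map $W:\Z\to\Z$ with $W(u+D)=W(u)+D$, put
\[
\tau(W)=\lim_{n\to\infty}\frac{W^n(u)}{nD}.
\]
The limit exists and is rational, since every orbit is eventually periodic modulo $D$. By monotonicity it does not depend on $u$.

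\begin{definition}\label{def:pattern}
For $\alpha,\beta\in\Z$, the \emph{step} $T_{\alpha,\beta}$ is the map $u\mapsto g(h(u+\alpha)+\beta)$. A \emph{pattern} is a sequence $S=((\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m))$ of pairs of integers, of any sign. We put
\[
S_h=T_{\alpha_m,\beta_m}\circ\dots\circ T_{\alpha_1,\beta_1},\qquad
R_D(S)=\max_h\tau(S_h),\qquad
\delta_D(S)=\frac1D\sum_i(\alpha_i+\beta_i).
\]
\end{definition}

Replacing $h$ by a \emph{translate} $u\mapsto h(u+u_0)-v_0$ conjugates every step by the same translation, so it does not change $\tau(S_h)$. There are finitely many boundaries up to translation, and hence the maximum exists.

The next proposition is the interlacing formula of Calegari and Walker \cite[\S\S 3.1--3.2]{CW}, written in terms of boundaries. We include a proof to fix conventions.

\begin{proposition}\label{prop:CW}
Let $w$ be as in \eqref{eq:word}, and let $e\geq1$ be coprime to $D$. Then $R(w;e/D,e/D)=R_D(S)$, where $S=((e\alpha_1,e\beta_1),\dots,(e\alpha_m,e\beta_m))$.
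\end{proposition}

\begin{proof}
Suppose $\rot(a)=\rot(b)=e/D$. Lifting a periodic orbit of $a$, we get an increasing sequence $(x_u)_{u\in\Z}$ with $x_{u+D}=x_u+1$ and $a(x_u)=x_{u+e}$. Let $(y_v)$ be such a sequence for $b$. Put $h(u)=\min\{v:\ y_v\geq x_u\}$. Then $x_u\leq y_{h(u)}$ and $y_v<x_{g(v)}$, so
\[
b^\beta a^\alpha(x_u)\leq b^\beta\big(y_{h(u+e\alpha)}\big)=y_{h(u+e\alpha)+e\beta}<x_{T_{e\alpha,e\beta}(u)}.
\]
Hence $w^n(x_0)\leq x_{S_h^n(0)}$ for all $n$. Since $x_u-u/D$ is bounded, $\rot(w)\leq\tau(S_h)$.

Conversely, given $h$, put
\begin{equation}\label{eq:points}
x_u=\frac{u+h(u)}{2D},\qquad y_v=\frac{v+g(v)}{2D}.
\end{equation}
Both sequences are strictly increasing. By \eqref{eq:dual}, $x_u<y_v$ if $h(u)\leq v$, and $y_v<x_u$ otherwise. Any two of these points are therefore more than $2\eta$ apart, where $\eta=1/(5D)$. Let $a\in H$ be the piecewise linear map with $a(x_u)=x_{u+e}$ and $a(x_{u-1}+\eta)=x_{u+e}-\eta$, and define $b$ in the same way from $(y_v)$. Both have rotation number $e/D$. Put $I_u=[x_{u-1}+\eta,x_u]$ and $J_v=[y_{v-1}+\eta,y_v]$. For $\alpha,\beta\geq1$,
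\begin{align*}
a^\alpha(I_u)&\subseteq[x_{u+e\alpha}-\eta,\,x_{u+e\alpha}]\subseteq J_{h(u+e\alpha)},\\
b^\beta(J_v)&\subseteq[y_{v+e\beta}-\eta,\,y_{v+e\beta}]\subseteq I_{g(v+e\beta)}.
\end{align*}
Thus $w(I_u)\subseteq I_{S_h(u)}$, and $\rot(w)=\tau(S_h)$.
\end{proof}

\begin{remark}\label{rem:shift}
Adding $D$ to one entry of a pattern adds $1$ to both $R_D$ and $\delta_D$. So negative entries cost nothing. If $e$ is coprime to $D$, every entry of a pattern $S$ is congruent modulo $D$ to $en$ for some $1\leq n\leq D$. Taking these numbers $n$ as exponents, we obtain a positive word $w$ with
\[
R(w;\tfrac eD,\tfrac eD)\equiv R_D(S)\pmod 1,\qquad E(w;\tfrac eD,\tfrac eD)=R_D(S)-\delta_D(S).
\]
\end{remark}

We can now state the main theorem.

\begin{theorem}[Exact values]\label{thm:main}
Let $d\geq1$, $q=d+1$, $D>3d$, $M\geq d$ and $N\geq M+D$ be integers, and let
\[
w=(b^da^d)^{N-1}\;b^da^{D-1}\;(b^{D-q}a^{D-q})^{M-1}\;b^{D-q}a^{D-1},
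\]
so that $m=M+N$. Then
\[
R(w;\tfrac1D,\tfrac1D)=m+1-\frac1q,\qquad
E(w;\tfrac1D,\tfrac1D)=(N-M)\Big(1-\frac{2d}{D}\Big)+\frac{2M+1}{D}-\frac1q .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture \ref{conj} is false. More precisely:
\begin{itemize}
\item[(i)] For every $m\geq12$, it fails for $w=(ba)^{m-2}ba^4b^3a^4$ and $r=s=1/5$.
\item[(ii)] Fix $q\geq2$. The ratios $E(w;r,r)/m(w)$, taken over all $w$ and $r$ for which $R(w;r,r)$ has denominator $q$, are dense in $[0,1]$.
\item[(iii)] For every $q\geq 2$ and $\epsilon>0$ there are $w$ and $r$ such that $R(w;r,r)$ has denominator $q$ and $E(w;r,r)>(1-\epsilon)|w|/2$.
\item[(iv)] For every positive multiple $m$ of $6$ there are $w$ with $m(w)=m$, and $r$, such that $E(w;r,r)>m^2/(18q)$, where $q$ is the denominator of $R(w;r,r)$.
\end{itemize}
\end{corollary}

By (iii), the conjecture cannot be repaired by replacing $m$ with a constant multiple of the length of $w$. By (iv), any bound of the form $E\leq C(m)/q$ needs a function $C$ of at least quadratic growth. We do not know whether a quadratic function suffices. The failure is not special to rational parameters: by the Stability Theorem \cite[Theorem 3.7]{CW}, $R(w;\cdot,\cdot)$ is constant on a small square $[r,r+\epsilon)^2$ when $r$ is rational, so each counterexample persists on an open set.

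We turn to the algorithmic side. Proposition \ref{prop:CW} computes $R(w;1/D,1/D)$ by trying fewer than $4^D$ boundaries. Our second result shows that this cannot be improved much. Recall that the Exponential Time Hypothesis \cite{IP} implies that $3$-SAT on $n$ variables cannot be solved in time $2^{o(n)}$.

\begin{theorem}[Hardness]\label{thm:NP}
Given a positive word $w$ written letter by letter, an integer $D\geq2$ in unary, and an integer $p$, it is NP-complete to decide whether $R(w;1/D,1/D)\geq p$. Moreover:
\begin{itemize}
\item[(i)] For every fixed $\epsilon\in(0,1)$, it is NP-hard to compute $R(w;1/D,1/D)$ within an additive error of $m^{1-\epsilon}$.
\item[(ii)] Under the Exponential Time Hypothesis, $R(w;1/D,1/D)$ cannot be computed in time $2^{o(D)}|w|^{O(1)}$.
\end{itemize}
\end{theorem}

The exponent in (i) is best possible, since the displacement approximates $R$ within $m$.

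\section{Properties of compositions of boundaries}\label{sec:properties}

In this section, we express the word of Theorem \ref{thm:main} through two maps, one of which is adjoint to the other. The following assumption is in force until the end of Section \ref{sec:attained}.

\begin{assumption}\label{ass}
The integers $d,q,D,M,N$ are as in Theorem \ref{thm:main}, and $h$ is a boundary of period $D$ with dual $g$. We put
\[
F(u)=g\big(h(u+d)+d\big)-D,\qquad G(u)=g\big(h(u)-q\big)+D-q,
\]
and $W(u)=F^NG^M(u-1)$. The fixed points of $F$ are called the \emph{constrained points} of $h$.
\end{assumption}

The maps $F$, $G$ and $W$ are nondecreasing and commute with translation by $D$. We begin with an example that shows the role of constrained points.

\subsubsection*{Example 1}
Let $D=5$, $d=M=1$ and $N=11$, so that $w=(ba)^{10}ba^4b^3a^4$. Define $h$, and hence $g$, by the table
\[
\begin{array}{c|ccccc}
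u&0&1&2&3&4\\\hline
h(u)&1&4&5&5&5\\
g(u)&0&1&1&1&2
\end{array}
\]
We have $T_{1,1}(0)=5$ and $T_{1,1}(1)=6$, so $0$ and $1$ are constrained points. Following them through $w$ gives
\[
0\xrightarrow{\;T_{4,3}\;}6\xrightarrow{\;T_{4,1}\;}11\xrightarrow{\;T_{1,1}^{10}\;}61,\qquad
1\xrightarrow{\;T_{4,3}\;}7\xrightarrow{\;T_{4,1}\;}15\xrightarrow{\;T_{1,1}^{10}\;}65 .
\]
Thus $w$ exchanges the two points modulo $5$, and two applications of $w$ take $0$ to $125$. The rotation number is $25/2$.

Each factor $ba$ advances both points by a full turn, although its displacement is only $2/5$. This is the source of the large excess. The two remaining steps move each constrained point to the preceding one, up to full turns, and this is the source of the denominator. We will see that those two steps have the same effect for every boundary that has constrained points, so the loss cannot be avoided.
\vspace*{0.2cm}

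\begin{lemma}\label{lem:adjoint}
For all $u,y\in\Z$, we have $F(u)\leq y$ if and only if $u\leq G(y)$.
\end{lemma}

\begin{proof}
Apply the two parts of \eqref{eq:dual} in turn:
\begin{align*}
F(u)\leq y&\iff h(u+d)+d<h(y)+D\\
&\iff h(u+d)\leq h(y)+D-q\\
&\iff u+d<g(h(y)-q)+D .
\end{align*}
The last inequality says that $u\leq G(y)$.
\end{proof}

\begin{observation}\label{obs}
Taking $u=G(y)$ in Lemma \ref{lem:adjoint} gives $FG(y)\leq y$. By monotonicity, $F^iG^i(y)\leq y$ for all $i\geq0$. Taking $u=y$ shows that $G(y)<y$ if and only if $F(y)>y$.
\end{observation}

From now until the end of Section \ref{sec:attained}, $S$ denotes the pattern
\begin{equation}\label{eq:S}
(-1,-q),\ \underbrace{(-q,-q),\dots,(-q,-q)}_{M-1},\ (-1,d),\ \underbrace{(d,d),\dots,(d,d)}_{N-1}.
\end{equation}
It has $2M+1$ negative entries. Adding $D$ to each of them gives the exponents of the word in Theorem \ref{thm:main}.

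\begin{lemma}\label{lem:pattern}
We have $S_h(u)=W(u)+(N-M)D$ for all $u$. In particular, $\tau(S_h)=N-M+\tau(W)$.
\end{lemma}

\begin{proof}
Directly from the definitions,
\begin{align*}
G(u-1)&=T_{-1,-q}(u)+D-q, & G(u-q)&=T_{-q,-q}(u)+D-q,\\
F(u-q)&=T_{-1,d}(u)-D, & F(u)&=T_{d,d}(u)-D .
\end{align*}
Compose the first identity, then $M-1$ copies of the second, then the third, and then $N-1$ copies of the fourth. Each term $-q$ on the right is absorbed by the argument of the next map. The multiples of $D$ commute with all the maps, and add up to $(M-N)D$.
\end{proof}

\section{Necessary properties of an extremal boundary}\label{sec:necessary}

We now determine $\tau(W)$ for an arbitrary boundary. It turns out to be governed by the number of constrained points, so we first bound that number.

Let $j(u)=h(u)-h(u-1)$. These \emph{jumps} are nonnegative, have period $D$, and add up to $D$ over a period. By \eqref{eq:dual}, $F(u)>y$ if and only if $h(u+d)-h(y)\geq D-d$. Therefore
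\begin{align}
F(u)\geq u&\iff j(u)+j(u+1)+\dots+j(u+d)\geq D-d,\label{eq:weak}\\
F(u)>u&\iff j(u+1)+\dots+j(u+d)\geq D-d.\label{eq:strict}
\end{align}

\begin{lemma}\label{lem:count}
At most $d+1$ residues $u$ modulo $D$ satisfy $F(u)\geq u$, and at most $d$ satisfy $F(u)>u$.
\end{lemma}

\begin{proof}
Let $A\subseteq\Z/D$ be a nonempty set whose elements are pairwise at cyclic distance at most $c$, where $3c<D$. We claim that $|A|\leq c+1$. We may assume that $0\in A$, and choose representatives in $[-c,c]$. If $u$ and $u'$ are the smallest and the largest of them, then $D-(u'-u)\geq D-2c>c$. Hence $u'-u\leq c$, which proves the claim.

Since $2(D-d)>D$, two windows of indices that each carry a total jump of at least $D-d$ must meet modulo $D$. So the residues satisfying \eqref{eq:weak} are pairwise at distance at most $d$, and those satisfying \eqref{eq:strict} are pairwise at distance at most $d-1$. Apply the claim with $c=d$ and with $c=d-1$.
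\end{proof}

\subsection{Rounding down to a constrained point}

The iterates of $F$ alone may carry a point upwards. The next proposition shows that $M$ preliminary applications of $G$ prevent this, however large $N$ is.

\begin{proposition}\label{prop:floor}
Under Assumption \ref{ass}, the following hold for every $y\in\Z$.
\begin{itemize}
\item[(i)] If $h$ has a constrained point, then $F^NG^M(y)$ is the largest constrained point that is at most $y$.
\item[(ii)] If $h$ has no constrained point, then $F^NG^M(y)\leq y-D$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), let $z$ be the largest constrained point with $z\leq y$. By periodicity, $y-z<D$. Put $y_i=G^i(y)$. Observation \ref{obs} gives $G(z)\geq z$, so $y_i\geq z$ for all $i$. Hence $F^N(y_M)\geq z$.

We prove the opposite inequality. By Observation \ref{obs}, $y_{i+1}<y_i$ as long as $F(y_i)>y_i$. During this initial descent the points $y_i$ lie in $[z,y]$, so they are distinct modulo $D$. By Lemma \ref{lem:count}, there is an index $i\leq d\leq M$ with $y_i\in[z,y]$ and $F(y_i)\leq y_i$. Using Observation \ref{obs} again,
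\[
F^NG^M(y)=F^{N-M+i}\big(F^{M-i}G^{M-i}(y_i)\big)\leq F^{N-M+i}(y_i).
\]
The $F$-orbit of $y_i$ is nonincreasing and stays in $[z,y]$. It decreases strictly until it reaches a fixed point, and $z$ is the only fixed point in this interval. This takes fewer than $D\leq N-M$ steps. Thus $F^{N-M+i}(y_i)=z$.

For (ii), we first show that $F(u)<u$ for all $u$. Suppose instead that $F(u)>u$. Since $D>d+1$, Lemma \ref{lem:count} and periodicity give a point $u'>u$ with $F(u')<u'$. The orbit of $u$ is then nondecreasing and bounded by $u'$, so it reaches a fixed point, a contradiction. Consequently,
\[
F^NG^M(y)\leq F^{N-M}(y)\leq y-(N-M)\leq y-D.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tau}
Suppose $h$ has exactly $k$ constrained points modulo $D$. If $k\geq1$, then $\tau(W)=-1/k$. If $k=0$, then $\tau(W)\leq-1$.
\end{corollary}

\begin{proof}
If $k\geq1$, then by Proposition \ref{prop:floor}(i), $W$ sends each constrained point $z$ to the preceding one. Thus $W^k(z)=z-D$. If $k=0$, then $W(u)<u-D$ for all $u$ by Proposition \ref{prop:floor}(ii).
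\end{proof}

\subsection{The value in Theorem \ref{thm:main} is an upper bound.}

By Lemma \ref{lem:count}, every boundary has at most $q=d+1$ constrained points modulo $D$. Corollary \ref{cor:tau} gives $\tau(W)\leq-1/q$, and by Lemma \ref{lem:pattern},
\begin{equation}\label{eq:upper}
R_D(S)\leq N-M-\frac1q .
\end{equation}

\section{Attainment; construction of an extremal action}\label{sec:attained}

In this section we construct a boundary with $q$ constrained points. This completes the proof of Theorem \ref{thm:main}, from which we then derive Corollary \ref{cor:main}.

\subsection{The value in Theorem \ref{thm:main} is attained.}

Define $h$ by $h(-1)=0$ and by the jumps
\[
\big(j(0),\dots,j(D-1)\big)=\big(\underbrace{1,\dots,1}_{d},\ D-2d,\ \underbrace{1,\dots,1}_{d},\ 0,\dots,0\big).
\]
Let $0\leq u\leq d$. The window from $u$ to $u+d$ contains the jump $D-2d$ and $d$ jumps equal to $1$, so its total is exactly $D-d$. Since $j(u)\geq1$, the inequality in \eqref{eq:weak} holds and the one in \eqref{eq:strict} fails. Thus $0,1,\dots,d$ are constrained points. By Lemma \ref{lem:count} there are no others modulo $D$, and by Corollary \ref{cor:tau} equality holds in \eqref{eq:upper}.

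The word $w$ of Theorem \ref{thm:main} arises from $S$ by adding $D$ to $2M+1$ entries. Proposition \ref{prop:CW} and Remark \ref{rem:shift} give
\[
R(w;\tfrac1D,\tfrac1D)=N-M-\frac1q+(2M+1)=m+1-\frac1q .
\]
Adding the entries of \eqref{eq:S}, we find $\delta_D(S)=(2dN-2qM-1)/D$. Hence
\[
E(w;\tfrac1D,\tfrac1D)=R_D(S)-\delta_D(S)=(N-M)\Big(1-\frac{2d}{D}\Big)+\frac{2M+1}{D}-\frac1q .
\]
This proves Theorem \ref{thm:main}.\qed

\subsection{Consequences for the conjecture}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In Theorem \ref{thm:main}, the denominator of $R$ is always $q$.

For (i), take $d=M=1$, $D=5$ and $N=m-1$. Then $q=2$ and $E=(6m-11)/10$, which exceeds $m/2$ when $m\geq12$.

For (ii), fix $t\in(0,1)$ and $D>3d$, and let $M,N\to\infty$ with $(N-M)/(N+M)\to t$. Then
\[
\frac Em\longrightarrow t\Big(1-\frac{2d}D\Big)+\frac{1-t}{D},
\]
and the right side tends to $t$ as $D\to\infty$.

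For (iii), take $M=d$ and choose $D>3d$ coprime to $d$ with $2d/D<\epsilon$. Apply Remark \ref{rem:shift} to $S$ with $e=d$. The entries equal to $d$ give exponent $1$, and the other $2M+1$ entries give exponents at most $D$. So the resulting word has $|w|\leq 2N+(2M+1)D$. At $r=d/D$ it has the denominator and the excess found above. As $N\to\infty$, we get $\liminf 2E/|w|\geq1-2d/D>1-\epsilon$.

For (iv), take $d=M=m/6$, $D=4d$ and $N=5d$. Then
\[
E=2d+\frac{2d+1}{4d}-\frac1{d+1}>2d,
\]
and so $qE>2d^2=m^2/18$.
\end{proof}

\subsection{Construction of the action: an example}

\subsubsection*{Example 2}
For $D=5$ and $d=1$, the jumps above are $(1,3,1,0,0)$, and $h$ is the boundary of Example 1. Formula \eqref{eq:points} places the periodic orbits of $a$ and $b$ at
\[
(x_0,\dots,x_4)=\tfrac1{10}(1,5,7,8,9),\qquad (y_0,\dots,y_4)=\tfrac1{10}(0,2,3,4,6).
\]
In the notation of \cite{CW}, this is the cyclic word $YXYYYXYXXX$. Let $a$ and $b$ be the piecewise linear maps commuting with $x\mapsto x+1$ and determined by
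\[
a(x_u)=x_{u+1},\quad a(x_{u-1}+\tfrac1{25})=x_{u+1}-\tfrac1{25},
\]
and by the same equations for $b$ and $(y_v)$. Both have rotation number $1/5$. The word $(ba)^{10}ba^4b^3a^4$ has rotation number $25/2$ in this action, and by Section \ref{sec:necessary} no action with the same rotation numbers for $a$ and $b$ does better. The word has $32$ letters, so its displacement is $32/5$ and its excess is $61/10$. Conjecture \ref{conj} allows at most $6$.

\section{Hardness; construction of a word from a formula}\label{sec:NP}

In this last section we prove Theorem \ref{thm:NP}. We again use a step that rounds down to constrained points, but now there is only one such point in each period. Between two roundings, the word tests one clause of a formula, and it loses a full turn if the test fails.

\begin{assumption}
Throughout this section $L\geq2$ and $D=2L-1$. We put $X=T_{0,-L}$, and $v_i=L-1+i$ for $0\leq i\leq L$. A boundary $h$ of period $D$ is \emph{anchored} if $h(-1)=0$ and $h(0)\geq L$.
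\end{assumption}

\begin{lemma}\label{lem:reset}
If $h$ is anchored, then $X(u)=D\lfloor u/D\rfloor$ for all $u$. If no translate of $h$ is anchored, then $X(u)\leq u-1$ for all $u$.
\end{lemma}

\begin{proof}
Let $h$ be anchored and $0\leq u<D$. Then $L\leq h(u)\leq h(D-1)=D$, so $0\leq h(u)-L\leq L-1$. On this range $g$ equals $0$, because $h(-1)=0$ and $h(0)\geq L$. The first statement follows by periodicity. If no translate is anchored, then $h(u)-L<h(u-1)$ for all $u$, and \eqref{eq:dual} gives $X(u)\leq u-1$.
\end{proof}

\subsection{Clauses as compositions}

A boundary $h$ defines truth values $t_0,\dots,t_L$: we declare $t_i$ true if $h(i)>v_i$. If $h$ is anchored, then $t_0$ is true, and $t_L$ is false because $h(L)\leq D=v_L$. Call an assignment with these two values \emph{admissible}. Conversely, an admissible assignment $t$, with values read as $0$ and $1$, comes from the anchored boundary $h_t$ given by
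\[
h_t(i)=v_i+t_i\quad(0\leq i\leq L),\qquad h_t(u)=D\quad(L\leq u<D).
\]

\begin{definition}
An \emph{alternating clause} is a clause
\[
C=t_{i_1}\vee\neg t_{i_2}\vee\dots\vee t_{i_{2k-1}}\vee\neg t_{i_{2k}},\qquad L\geq i_1>i_2>\dots>i_{2k}\geq0 .
\]
Given a boundary $h$ and $u\in\Z$, put $c_0=u$ and
\[
c_l=h(i_l+c_{l-1})-v_{i_l}\quad(l\text{ odd}),\qquad c_l=g(v_{i_l}+c_{l-1})-i_l\quad(l\text{ even}),
\]
for $1\leq l\leq 2k$. We define $B_C(u)=c_{2k}-1$.
\end{definition}

Equivalently, $B_C$ is the composition of the steps with parameters
\begin{equation}\label{eq:clause}
(i_1,\ i_2-i_1),\ (i_3-i_2,\ i_4-i_3),\ \dots,\ (i_{2k-1}-i_{2k-2},\ i_{2k}-i_{2k-1}),
\end{equation}
in this order, followed by translation by $-i_{2k}-1$.

\begin{lemma}\label{lem:clause}
Let $C$ be an alternating clause.
\begin{itemize}
\item[(i)] For every $h$ and $u$, we have $B_C(u)<u+L$.
\item[(ii)] If $C$ is false for the assignment defined by $h$, then $B_C(0)<0$.
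\item[(iii)] If $C$ is true for an admissible assignment $t$, and $h=h_t$, then $B_C(0)\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $T_{\alpha,\beta}(u)\leq u+\alpha$ whenever $\beta<0$. In \eqref{eq:clause}, all entries except the first are negative. Hence $B_C(u)<u+i_1\leq u+L$, which is (i).

For (ii), we show by induction that $c_l\leq0$. Write $i=i_l$. If $l$ is odd, then $t_i$ is false, so $c_l\leq h(i)-v_i\leq0$. If $l$ is even, then $h(i)>v_i$, so $c_l\leq g(v_i)-i\leq0$ by \eqref{eq:dual}.

For (iii), note that $h=h_t$ satisfies $h(i-1)\leq v_i\leq h(i)\leq v_i+1$ for $0\leq i\leq L$. By \eqref{eq:dual},
\[
h(i)\geq v_i,\qquad g(v_i)\geq i,\qquad g(v_i+1)\geq i+1 .
\]
Also $h(i+1)\geq v_i+1$ when $i<L$. The first two inequalities show that $c_l\geq0$ for all $l$. The last two show that $c_{l-1}\geq1$ implies $c_l\geq1$; here $l\geq2$, so $i_l<L$. Finally, suppose the $l$-th literal is true, and write $i=i_l$. If $l$ is odd, then $h(i)=v_i+1$. If $l$ is even, then $h(i)=v_i$, and so $g(v_i)\geq i+1$. In both cases $c_l\geq1$. Therefore $c_{2k}\geq1$.
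\end{proof}

\subsection{The problem in Theorem \ref{thm:NP} is NP-complete.}

By Proposition \ref{prop:CW}, a boundary with $h(-1)=0$ serves as a certificate. It is specified by $D$ integers in $[0,D]$, and $\tau(S_h)$ is found by following an orbit until it repeats modulo $D$. So the problem is in NP.

We reduce from $3$-SAT \cite{GJ}. Let $\Phi$ be a formula in the variables $z_1,\dots,z_n$, in which no variable occurs twice in a clause. Put $L=3n+2$, so that $D=6n+3$. We form a list $\mathcal C$ of alternating clauses. First, for $1\leq k\leq n$, include
\[
t_{3k-1}\vee\neg t_0\qquad\text{and}\qquad t_L\vee\neg t_{3k+1}.
\]
For an admissible assignment, these say that $t_{3k-1}$ is true and $t_{3k+1}$ is false. Next, take each clause of $\Phi$, list its literals by decreasing index, and make the replacements
\[
z_k\ \longmapsto\ t_{3k}\vee\neg t_{3k-1},\qquad\qquad \neg z_k\ \longmapsto\ t_{3k+1}\vee\neg t_{3k}.
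\]
The result is an alternating clause, and we include it in $\mathcal C$. Identifying $z_k$ with $t_{3k}$, we see that $\Phi$ is satisfiable if and only if some admissible assignment satisfies every clause in $\mathcal C$.

Compose the \emph{blocks} $X^{2D}\circ B_C$, for $C\in\mathcal C$, in any fixed order. The translation at the end of $B_C$ can be absorbed into the following step $X$. So the composition equals $P_h$ for a pattern $P$ that does not depend on $h$.

\begin{proposition}
If $\Phi$ is satisfiable, then $R_D(P)=0$. Otherwise $R_D(P)\leq-1$.
\end{proposition}

\begin{proof}
Suppose no translate of $h$ is anchored. By Lemmas \ref{lem:reset} and \ref{lem:clause}(i), every block sends $u$ to a point less than $u+L-2D<u-D$. Hence $\tau(P_h)\leq-1$.

Otherwise we may assume that $h$ is anchored. The same two lemmas show that each block sends $0$ to a nonpositive multiple of $D$. Since the blocks commute with translation by $D$, the number $\tau(P_h)=P_h(0)/D$ is a nonpositive integer, and it equals $0$ only if every block fixes $0$. By Lemma \ref{lem:clause}(ii), this requires the admissible assignment defined by $h$ to satisfy $\mathcal C$.

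Conversely, if an admissible assignment $t$ satisfies $\mathcal C$ and $h=h_t$, then $0\leq B_C(0)<L$ for every $C\in\mathcal C$, by Lemma \ref{lem:clause}(i) and (iii). So every block fixes $0$, and $\tau(P_h)=0$.
\end{proof}

All entries of $P$ lie strictly between $-D$ and $D$. Add $D$ to each nonpositive entry, and let $p$ be the number of entries changed. The new entries are the exponents of a positive word $w$ with $|w|=O(D^2|\mathcal C|)$, which can be written down in polynomial time. By Proposition \ref{prop:CW} and Remark \ref{rem:shift}, $R(w;1/D,1/D)$ equals $p$ if $\Phi$ is satisfiable, and is at most $p-1$ otherwise. This proves NP-hardness.

For part (i) of Theorem \ref{thm:NP}, replace $w$ by $w^K$, where $K$ is the least integer greater than $(2m(w))^{1/\epsilon}$. This multiplies both $R$ and $m$ by $K$. The two cases are now separated by a gap of at least $K$, and $K>2(Km(w))^{1-\epsilon}$. For part (ii), recall that $D=6n+3$ and that $|w|$ is polynomial in $n$ once repeated clauses are removed. An algorithm with running time $2^{o(D)}|w|^{O(1)}$ would therefore solve $3$-SAT in time $2^{o(n)}$.\qed

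\end{document}
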